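\documentclass{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}[theorem]{Property}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\newenvironment{proofclaim}
  {\noindent\textbf{Proof of Claim:}}
  {\hfill$\square$\par\medskip}

\newcommand{\dic}{\overrightarrow{\chi}}
\newcommand{\diomega}{\overrightarrow{\omega}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\Ds}{\mathcal{D}^{subst}}

\title{Substitution in tournaments and the ends of maximum cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kim, and independently Aboulker, Aubian, Charbit and Lopes, proved that the
closure under substitution of a $\dic$-bounded class of tournaments is
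$\dic$-bounded. The latter authors obtained the same conclusion for digraphs
whose underlying graphs have bounded chromatic number. We give one short proof
of both results, and improve the binding functions of Aboulker et al. The idea
is to join the last vertex of each maximum clique of a backedge graph to its
first vertex, and to colour only these pairs. We also show that the theorem
fails for arbitrary $\dic$-bounded classes of digraphs, which disproves a
conjecture of Aboulker et al.
\end{abstract}

\tableofcontents

\section{Introduction}

All graphs and digraphs below are finite and simple. As in~\cite{AACL}, two
vertices of a digraph are joined by at most one arc, so there are no digons.

The \emph{dichromatic number} $\dic(D)$ of a digraph $D$, due to
Neumann-Lara~\cite{NL82}, is the least number of colours needed to colour
$V(D)$ with no monochromatic directed cycle. An ordering $\prec$ of $V(D)$
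defines a \emph{backedge graph} $D^{\prec}$ on $V(D)$, in which $u \prec v$ are
adjacent when $vu$ is an arc. Stable sets of $D^{\prec}$ are acyclic in $D$, so
$\dic(D) \leq \chi(D^{\prec})$. Following Kim~\cite{K13} and Aboulker, Aubian,
Charbit and Lopes~\cite{AACL}, the \emph{clique number} of $D$ is
\[
\diomega(D) = \min_{\prec}\, \omega(D^{\prec}).
\]
A class of digraphs is \emph{$\dic$-bounded} by a non-decreasing function $f$
if $\dic(D) \leq f(\diomega(D))$ for each of its members $D$.

Substitution preserves $\chi$-boundedness of undirected graphs, and even
polynomial $\chi$-boundedness~\cite{CPST13}. The directed case is harder,
because an optimal ordering may interleave the substituted digraphs. Our subject
is the following theorem, where $\Ds$ denotes the closure of $\mD$ under
substitution.

\begin{theorem}[\cite{AACL}]\label{thm:AACL}
Let $\mD$ be a class of digraphs, let $D \in \Ds$ and let $w = \diomega(D)$.
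\begin{enumerate}
\item If $\mD$ consists of tournaments and is $\dic$-bounded by $f$, then
$\dic(D) \leq (3wf(w))^w$.
\item If the members of $\mD$ have $K$-colourable underlying graphs, then
$\dic(D) \leq (3K)^w$.
\end{enumerate}
\end{theorem}

As reported in~\cite{AACL}, the $\dic$-boundedness in the first item was already
established in Kim's thesis~\cite{K13}, by a longer argument. The proof
in~\cite{AACL} sorts the substituted digraphs of a minimal counterexample into
big and small ones. It builds a special dicolouring of the small ones, selects a
middle vertex in each big one, and reroutes a monochromatic cycle through these
vertices. More recently, Aboulker, Crew, Duron, Fan, Jacob, Kimbrough, Koerts,
Moore, Spirkl and Thomass\'e~\cite{pod} found another route for tournaments.
They split the arcs of a $k$-dicolourable tournament recursively into
$2\lceil \log_2 k \rceil + 1$ partial orders, show that such decompositions
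survive substitution, and take a product of colourings of comparability graphs.
Their bound is quasi-polynomial when $f$ is a polynomial, and is then much better
for large $w$ than both the bound above and ours.
\medskip

We prove both items by one induction on $w$, with $(wf(w)+2)^{w-1}$ and
$(K+2)^{w-1}$ as binding functions. To lower the clique number, it is enough to
give distinct colours to the first and last vertices of each maximum clique.
After two stable sets are removed, each component of the graph formed by these
pairs maps homomorphically to a \emph{single} member of $\mD$, from which we read
off its colouring. The proof distinguishes no big or small parts, examines no
directed cycle, and carries no decomposition through the successive
substitutions. It relies on no earlier result.

Some of the ingredients are borrowed. Bounding $\chi$ by repeatedly splitting all
maximum cliques is the divisibility method of Ho\`ang and McDiarmid~\cite{HM02}.
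Passing to a connected component is the usual first step for undirected
substitution (see~\cite{CPST13}). The remark that a backward arc leaving a
substituted digraph can extend a clique inside it appears in~\cite{AACL}.
Colouring by longest paths goes back to Gallai, Roy and Mirsky~\cite{M71}, and
was applied to backedge graphs by Nguyen, Scott and Seymour~\cite{NSS25}. What we
add is the digraph of the ends of maximum cliques, and the property of its paths
given in Claim~\ref{clm:path}.
\medskip

Section~\ref{sec:def} fixes the terminology and Section~\ref{sec:proof} contains
the proof. In Section~\ref{sec:conclusion}, which is independent of it, we show
that the word ``tournaments'' cannot be replaced by ``digraphs'' in the first
item of Theorem~\ref{thm:AACL}.

\section{Definitions and Notations}\label{sec:def}

We write $u \to v$ when $uv$ is an arc. Proper colourings and components of a
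digraph are those of its underlying graph. A \emph{$w$-clique} is a clique on $w$
vertices. A \emph{class} is closed under isomorphism and under taking induced
subdigraphs.

A \emph{module} of $D$ is a non-empty set $M \subseteq V(D)$ such that each
vertex outside $M$ is an inneighbour of all of $M$, an outneighbour of all of
$M$, or adjacent to no vertex of $M$. If $M$ is a module of $D$, then so is every
module of $D[M]$. To \emph{substitute} $D_2$ for a vertex $u$ of $D_1$ is to
replace $u$ by a module inducing $D_2$, whose vertices have the same inneighbours
and outneighbours in $D_1 - u$ as $u$ had.

The following standard facts just unfold the definition of $\Ds$.

\begin{property}\label{prop:basic}
Let $\mD$ be a class of digraphs and let $D \in \Ds$. Every induced subdigraph of
$D$ is in $\Ds$. If $|V(D)| \geq 2$, then $V(D)$ has a partition into at least
two modules such that choosing one vertex in each of them induces a member of
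$\mD$.
\end{property}

\begin{proof}
We use induction on the number of substitutions. If $D \in \mD$, the first
statement is clear, and singletons give the partition. Let now $D$ be obtained by
substituting $D_2$ for $u$ in $D_1$. An induced subdigraph of $D$ is either an
induced subdigraph of $D_1$, or obtained by substitution from induced subdigraphs
of $D_1$ and $D_2$. For the second statement, either $D = D_2$, or we take the
partition of $D_1$ and replace $u$ by $V(D_2)$ in its part.
\end{proof}

\section{Substitution and $\dic$-bounded classes}\label{sec:proof}

The next statement implies Theorem~\ref{thm:AACL}: take an ordering with
$\omega(D^{\prec}) = \diomega(D)$, and use $\dic(D) \leq \chi(D^{\prec})$
together with $k+2 \leq 3k$ for $k \geq 1$.

\begin{theorem}\label{thm:main}
Let $\mD$ be a class of digraphs, let $D \in \Ds$, and let $\prec$ be any
ordering of $V(D)$ with $\omega(D^{\prec}) \leq w$.
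\begin{enumerate}
\item If $\mD$ consists of tournaments and is $\dic$-bounded by $f$, then
$\chi(D^{\prec}) \leq (wf(w)+2)^{w-1}$.
\item If the members of $\mD$ have $K$-colourable underlying graphs, then
$\chi(D^{\prec}) \leq (K+2)^{w-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $k = wf(w)$ in case~1 and $k = K$ in case~2. We argue by induction on $w$. If
$w=1$, then $D^{\prec}$ has no edge, so assume $w \geq 2$.

Let $H$ be the digraph on $V(D)$ with an arc $uv$ whenever $u$ is the last vertex
and $v$ the first vertex of some $w$-clique of $D^{\prec}$. Each arc $uv$ of $H$
is an arc of $D$ with $v \prec u$.

\begin{claim}\label{clm:path}
If $uv$ and $vx$ are arcs of $H$, then a module of $D$ that contains the ends of
one of them contains the ends of both.
\end{claim}

\begin{proofclaim}
Up to reversing all arcs and the ordering, assume that the module $M$ contains
$u$ and $v$. Let $Q$ be a $w$-clique with last vertex $u$ and first vertex $v$.
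Every other vertex $q$ of $Q$ satisfies $u \to q \to v$, so $Q \subseteq M$. If
$x \notin M$, then $v \to x$ gives $q \to x$ for all $q \in Q$. As $x$ precedes
all of $Q$, the set $Q \cup \{x\}$ is a $(w+1)$-clique of $D^{\prec}$, a
contradiction.
\end{proofclaim}

\begin{claim}\label{clm:colour}
$H$ has a proper colouring with $k+2$ colours.
\end{claim}

\begin{proofclaim}
Use one colour for the sources of $H$ and one for the remaining sinks. Let $C$ be
a component of what is left. We have to colour $C$ with $k$ colours, and we may
assume that $C$ has an arc.

Each vertex of $C$ has both an entering and a leaving arc in $H$. So by
Claim~\ref{clm:path}, applied twice, a module containing one arc of $H$ at such a
vertex contains all of them. Since $C$ is connected, \emph{a module that contains
an arc of $C$ contains $V(C)$}.

Let $M$ be a minimal module of $D$ containing $V(C)$. By
Property~\ref{prop:basic}, $M$ splits into smaller modules $M_1, \dots, M_n$ such
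that vertices $x_i \in M_i$ induce some $X \in \mD$. By minimality of $M$, no
$M_i$ contains an arc of $C$. Hence the map $\pi$ that sends $M_i$ to $x_i$ sends
arcs of $C$ to arcs of $X$.

\begin{itemize}
\item In case~2, composing $\pi$ with a proper $K$-colouring of $X$ colours $C$.

\item In case~1, we have $\diomega(X) \leq w$, so $X$ can be partitioned into at
most $f(w)$ transitive tournaments. Let $T$ be one of them, and let
$v_1 \dots v_m$ be a directed path of $C$ inside $\pi^{-1}(T)$. For $i<j$,
transitivity gives $\pi(v_i) \to \pi(v_j)$, so $v_i \to v_j$ in $D$, while
$v_j \prec v_i$. Thus the path is a clique of $D^{\prec}$, and $m \leq w$. Give
each vertex of $C$ in $\pi^{-1}(T)$ the number of vertices of a longest such path
starting at it. As $C$ is acyclic, this number decreases along each arc inside
$\pi^{-1}(T)$. So $w$ colours suffice for each $T$, and $wf(w)$ suffice for $C$.
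\end{itemize}
\end{proofclaim}

No colour class $Y$ of Claim~\ref{clm:colour} contains a $w$-clique of
$D^{\prec}$, since the first and last vertices of such a clique are adjacent in
$H$. As $D[Y] \in \Ds$ and $f$ is non-decreasing, induction gives
$\chi(D^{\prec}[Y]) \leq (k+2)^{w-2}$. Summing over the $k+2$ classes, we get
$\chi(D^{\prec}) \leq (k+2)^{w-1}$.
\end{proof}

\section{Conclusion and future directions}\label{sec:conclusion}

Case~1 of the proof uses the hypothesis that $\mD$ consists of tournaments only
once, to turn a directed path in an acyclic set into a clique. Aboulker, Aubian,
Charbit and Lopes~\cite[Section~6]{AACL} conjectured that substitution preserves
$\dic$-boundedness for all classes of digraphs, and Aubian and
Coulomb~\cite[Problem~7.4]{AC26} list this as open. The conjecture is false, even
for a class that is $\dic$-bounded by a constant.

Our construction starts from a triangle-free graph with all its edges oriented
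backwards, an example considered in~\cite{AACL}. To it we apply a familiar device
from tournament colouring (see for instance~\cite{hero}): the ends of an arc get
distinct colours if they form directed triangles with a set that uses every
colour.

\begin{theorem}\label{thm:counter}
Let $\mD$ be the class of digraphs with dichromatic number at most $2$. For every
$n \geq 1$, there is $D_n \in \Ds$ with $\diomega(D_n) \leq 2$ and
$\dic(D_n) \geq n$.
\end{theorem}

\begin{proof}
Let $D_1$ be a single vertex, and suppose that $D_n$ has been built. Take a
triangle-free graph $F$ with $\chi(F) > n$ (such graphs exist~\cite{M55}), and
order its vertices arbitrarily. For each edge $uv$ of $F$ with $u \prec v$,
insert a new vertex $z_{uv}$ between $u$ and $v$ in the ordering, and create the
directed triangle $u \to z_{uv} \to v \to u$. The resulting digraph is in $\mD$,
because $V(F)$ is acyclic and the new vertices form a stable set. Let $D_{n+1}$
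be obtained from it by substituting a copy of $D_n$ for each $z_{uv}$.

Place each copy at the position of its vertex $z_{uv}$, in an order whose
backedge graph is triangle-free. The backedge graph of $D_{n+1}$ is then the
disjoint union of $F$ and of these triangle-free graphs, so
$\diomega(D_{n+1}) \leq 2$.

Suppose that $D_{n+1}$ can be coloured with $n$ colours and no monochromatic
directed cycle. Since $\chi(F) > n$, some edge $uv$ of $F$ is monochromatic. The
copy of $D_n$ substituted for $z_{uv}$ uses all $n$ colours, so one of its
vertices forms a monochromatic directed triangle with $u$ and $v$, a
contradiction.
\end{proof}

For tournaments, our argument lowers the clique number by just one at each step,
and so gives an exponential bound. It leaves the following question open; the
quasi-polynomial bound of~\cite{pod} is the best partial answer that we know.

\begin{question}[\cite{AACL}]
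Does closure under substitution preserve polynomial $\dic$-boundedness for
classes of tournaments?
\end{question}

\begin{thebibliography}{99}

\bibitem{AACL}
P.~Aboulker, G.~Aubian, P.~Charbit and R.~Lopes.
Clique number of tournaments. arXiv:2310.04265, 2023.

\bibitem{pod}
P.~Aboulker, L.~Crew, J.~Duron, X.~Fan, H.~Jacob, R.~Kimbrough, H.~Koerts,
B.~Moore, S.~Spirkl and S.~Thomass\'e.
Decomposing tournaments into comparability graphs. arXiv:2606.07748, 2026.

\bibitem{AC26}
G.~Aubian and S.~Coulomb.
Clique number of tournaments II. arXiv:2609.07481, 2026.

\bibitem{hero}
E.~Berger, K.~Choromanski, M.~Chudnovsky, J.~Fox, M.~Loebl, A.~Scott, P.~Seymour
and S.~Thomass\'e. Tournaments and colouring.
\emph{J. Combin. Theory Ser. B}, 103:1--20, 2013.

\bibitem{CPST13}
M.~Chudnovsky, I.~Penev, A.~Scott and N.~Trotignon.
Substitution and $\chi$-boundedness.
\emph{J. Combin. Theory Ser. B}, 103:567--586, 2013.

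\bibitem{HM02}
C.~T. Ho\`ang and C.~McDiarmid. On the divisibility of graphs.
\emph{Discrete Math.}, 242:145--156, 2002.

\bibitem{K13}
I.~Kim. \emph{On containment relations in directed graphs}.
PhD thesis, Princeton University, 2013.

\bibitem{M71}
L.~Mirsky. A dual of Dilworth's decomposition theorem.
\emph{Amer. Math. Monthly}, 78:876--877, 1971.

\bibitem{M55}
J.~Mycielski. Sur le coloriage des graphes.
\emph{Colloq. Math.}, 3:161--162, 1955.

\bibitem{NL82}
V.~Neumann-Lara. The dichromatic number of a digraph.
\emph{J. Combin. Theory Ser. B}, 33:265--270, 1982.

\bibitem{NSS25}
T.~Nguyen, A.~Scott and P.~Seymour.
Some results and problems on tournament structure.
\emph{J. Combin. Theory Ser. B}, 173:146--183, 2025.

\end{thebibliography}

\end{document}
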